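\documentclass[11pt]{article}

\title{Quantitative closing lemmas for a prescribed perturbation of a contact three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\vol}{\op{vol}}
\newcommand{\supp}{\op{supp}}
\newcommand{\Per}{\op{Per}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\mean}[1]{\langle #1 \rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

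\maketitle

\begin{abstract}
Hutchings proved that during a positive deformation of a contact form on a closed three-manifold, of width slightly more than $\vol/L$, a Reeb orbit of action at most $L$ meets the support at some unspecified time. We show that such an orbit exists at one of the two ends of the deformation, with the same sharp constant. We then remove the positivity assumption. Suppose that no Reeb orbit of $\lambda$ meets the support of $f$. If $e^f\lambda$ and $\lambda$ have different volumes, then $e^f\lambda$ itself has a Reeb orbit through the support, with action polynomially bounded in the reciprocal of the difference. If $f$ has nonzero mean, then for every small $\tau>0$ the form $e^{\tau f}\lambda$ has such an orbit of action $O(\tau^{-1})$. When $f\ge0$, or when the Reeb orbits of $\lambda$ fill a set of measure zero, the bound improves to $o(\tau^{-1})$, which is optimal.
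\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Closing lemmas without an intermediate parameter}

Throughout, $Y$ is a closed connected three-manifold with a contact form $\lambda$, contact structure $\xi$, and Reeb vector field $R$. A {\em Reeb orbit\/} $\gamma$ is a periodic orbit of $R$, possibly multiply covered, and its {\em action\/} $\A(\gamma)$ is its period. We write
\[
V=\vol(Y,\lambda)=\int_Y\lambda\wedge d\lambda.
\]
For functions $g_-\le g_+$ on $Y$, put
\[
M(g_-,g_+)=\{(s,y)\in\R\times Y \mid g_-(y)<s<g_+(y)\},
\]
with the symplectic form $d(e^s\lambda)$. Let $B^4(r)=\{z\in\C^2\mid \pi|z|^2<r\}$. The Gromov width $c_{\op{Gr}}(M)$ is the supremum of those $r$ for which $B^4(r)$ embeds symplectically in $M$.

Irie's strong closing lemma \cite{irie} says that if $f\ge0$ is smooth and not identically zero, then {\em for some\/} $\tau\in[0,1]$ a Reeb orbit of $e^{\tau f}\lambda$ meets $\supp f$. Hutchings \cite{H} made this quantitative. A {\em positive deformation\/} is a smooth family $\{e^{f_\tau}\lambda\}_{\tau\in[0,1]}$ with $f_0=0$ and $0\le f_1\not\equiv0$. Its {\em width\/} is $c_{\op{Gr}}(M(0,f_1))$, and its {\em support\/} is the closure of the set on which some $f_\tau$ is nonzero. Let $\op{Close}^L(Y,\lambda)$ be the supremum of the widths of those positive deformations in which no member has a Reeb orbit of action at most $L$ meeting the support\footnote{We use closed supports, following the revised definition in \cite{survey}. The supremum of the empty set is taken to be $0$.}. The main theorem of \cite{H} is that
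\begin{equation}
\label{eqn:H}
\limsup_{L\to\infty}\left(L\cdot\op{Close}^L(Y,\lambda)\right)\le \vol(Y,\lambda).
\end{equation}

Neither result identifies a contact form that has the orbit. Both proofs follow a spectral invariant along the deformation, and they yield nothing if a single intermediate form has an orbit through the support. Our first result is that the intermediate forms can be ignored.

\begin{definition}
The {\em outer width\/} of a smooth function $f\ge0$ is
\[
w(f)=\inf_{\epsilon>0}c_{\op{Gr}}(M(-\epsilon,f)).
\]
Let $\op{End}^L(Y,\lambda)$ be the supremum of $w(f)$ over all $f\ge0$ such that neither $\lambda$ nor $e^f\lambda$ has a Reeb orbit of action at most $L$ meeting $\supp f$.
\end{definition}

Since $w(f)\ge c_{\op{Gr}}(M(0,f))$, we have $\op{Close}^L\le\op{End}^L$. So the next theorem contains \eqref{eqn:H}.

\begin{theorem}[proved in \S\ref{sec:positive}]
\label{thm:end}
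For every closed connected contact three-manifold,
\[
\limsup_{L\to\infty}\left(L\cdot\op{End}^L(Y,\lambda)\right)\le \vol(Y,\lambda).
\]
\end{theorem}

Equality holds for almost every ellipsoid; see \S\ref{sec:ellipsoids}.

\subsection{Perturbations of either sign}

\begin{definition}
For a smooth function $f:Y\to\R$, let $\Per(f)\in(0,\infty]$ be the least action of a Reeb orbit of $e^f\lambda$ that meets $\supp f$. Call $f$ {\em aperiodic\/} if no Reeb orbit of $\lambda$ meets $\supp f$.
\end{definition}

The aperiodic case is the one in which there is an orbit to be created. In this case no sign condition is needed. We measure $C^1$ norms with a fixed metric on $Y$.

\begin{theorem}[proved in \S\ref{sec:thick}]
\label{thm:volume}
Given $(Y,\lambda)$ and $C_0>0$, there is a constant $C$ with the following property. If $f$ is aperiodic, $\|f\|_{C^1}\le C_0$, and $\Delta=\vol(Y,e^f\lambda)-\vol(Y,\lambda)$ is nonzero, then
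\[
\Per(f)\le C|\Delta|^{-5}.
\]
\end{theorem}

\begin{corollary}
\label{cor:two}
Let $f$ be any smooth function that is not identically zero. Then for all but at most two values of $\tau\in\R$, the form $e^{\tau f}\lambda$ has a Reeb orbit meeting $\supp f$. If $f\ge0$, there is at most one exceptional value.
\end{corollary}

\begin{proof}
Suppose that $\tau_0\neq\tau_1$ are exceptional. Theorem~\ref{thm:volume}, applied to the form $e^{\tau_0f}\lambda$ and the function $(\tau_1-\tau_0)f$, shows that $\tau\mapsto\int_Ye^{2\tau f}\lambda\wedge d\lambda$ has the same value at $\tau_0$ and $\tau_1$. This function is strictly convex, and it is strictly increasing when $f\ge0$.
\end{proof}

The hypothesis $\Delta\neq0$ cannot be dropped, and two exceptional values can occur. To see this, take $e^f\lambda=\psi^*\lambda$, where $\psi$ is a contactomorphism whose support meets no Reeb orbit.

\subsection{The rate for small perturbations}

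For fixed $f\ge0$, it is deduced from \eqref{eqn:H} in \cite[Ex.\ 1.8]{H} that an orbit of action $O(\delta^{-1})$ appears for some $\tau\in[0,\delta]$. We obtain an orbit for every small $\tau$, we allow $f$ to change sign, and we improve the order of the bound.

\begin{theorem}[proved in \S\ref{sec:thin}]
\label{thm:rate}
Let $f$ be aperiodic with $\int_Yf\,\lambda\wedge d\lambda\neq0$. As $\tau\searrow0$:
\begin{description}
\item{(a)} $\Per(\tau f)=O(\tau^{-1})$.
\item{(b)} If the union of the Reeb orbits of $\lambda$ has measure zero, for instance if $\lambda$ is nondegenerate, then $\Per(\tau f)=o(\tau^{-1})$.
\item{(c)} If $f\ge0$, then $\Per(\tau f)=o(\tau^{-1})$, with no assumption on $\lambda$.
\end{description}
\end{theorem}

No better rate holds in general:

\begin{proposition}[proved in \S\ref{sec:ellipsoids}]
\label{prop:optimal}
Let $\epsilon(\tau)>0$ tend to $0$ as $\tau\searrow0$. There are an irrational ellipsoid and an aperiodic function $0\le f\not\equiv0$ on its boundary such that $\Per(\tau f)\ge\epsilon(\tau)\tau^{-1}$ along a sequence $\tau\searrow0$.
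\end{proposition}

\begin{remark}
Two questions are left open. We do not know whether the measure zero hypothesis in (b) can be removed when $f$ changes sign. Also, the exponent $5$ in Theorem~\ref{thm:volume} comes from the remainder in the Weyl law \eqref{eqn:weyl} below, and we do not expect it to be optimal.
\end{remark}

\subsection{Relation with other work}

{\bf Closing lemmas.\/} Recent accounts are \cite{survey,iriesurvey}. It is noted in \cite{survey} that Irie's argument needs only a change of volume, rather than $f\ge0$; the conclusion there is for an unspecified $\tau$ and has no bound on the action. Analogues for area-preserving maps are in \cite{cpz,eh}, and results in higher dimensions are in \cite{cdpt,ct}. For $C^0$-small perturbations of Zoll forms, Stalljohann \cite{stall} finds an orbit of the perturbed form itself through the region of perturbation. Remainder estimates in the Weyl law \cite{cs,edtmair} give a rate of convergence in \eqref{eqn:H}, but they do not remove the parameter.

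{\bf Methods.\/} The use of spectral gaps and ball packings follows \cite{eh,H,vc,ruelle}. What we add are two comparison results, Propositions~\ref{prop:positive} and \ref{prop:signed}, which identify the low parts of the ECH spectra of two forms with no hypothesis on the forms in between. The first rests on showing that a cobordism map is triangular, an idea from the proof of the chord conjecture by Hutchings and Taubes \cite{cc1,cc2}. The second uses the intersection positivity behind the knot filtration of \cite{calabi}. All of our theorems depend, through ECH, on Seiberg-Witten theory.

{\bf Action and linking.\/} The second comparison also needs an inequality relating linking with Reeb orbits to area, Proposition~\ref{prop:cone}. Statements of this kind go back to \cite{calabi} and to Bechara Senior, Hryniewicz and Salom\~ao \cite{bhs}. Hutchings \cite{freq} proved one by combining inflation with the Weyl law, which is our strategy too. Spectral limits of smoothed contact forms are also used in \cite{toi}. We treat Proposition~\ref{prop:cone} as a tool and claim no priority for it. We include a proof because we need it for degenerate forms and arbitrary cohomology classes.

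\subsection{Outline of the rest of the paper}

In \S\ref{sec:prelim} we collect the facts about spectral invariants that we use. In \S\ref{sec:positive} we prove the first comparison and Theorem~\ref{thm:end}. The linking inequality is proved in \S\ref{sec:cone}, and the second comparison in \S\ref{sec:signed}. In \S\ref{sec:packing} we deduce Theorems~\ref{thm:volume} and \ref{thm:rate} by packing with balls. The examples are in \S\ref{sec:ellipsoids}.

\section{Preliminaries}
\label{sec:prelim}

Let $P_L(\lambda)\subset Y$ be the union of the Reeb orbits of action at most $L$. If $\lambda_n\to\lambda$ in $C^\infty$, then any sequence of Reeb orbits of the $\lambda_n$ with bounded action subconverges to a Reeb orbit of $\lambda$. Hence $P_L(\lambda)$ is compact, and for compact $K$ the condition $P_L(\lambda)\cap K=\emptyset$ is open in $(\lambda,L)$.

\subsection{Spectral invariants}

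We use embedded contact homology over $\Z/2$; see \cite{bn}. An {\em orbit set\/} is a finite set of simple Reeb orbits with positive integer multiplicities, and its action is the weighted sum of their actions. For nondegenerate $\lambda$, the complex $ECC^L(\lambda)$ is generated by the orbit sets of action less than $L$ in which hyperbolic orbits have multiplicity one. Its homology maps to $ECH(Y,\xi)$. For $0\neq\sigma\in ECH(Y,\xi)$, the number $c_\sigma(\lambda)$ is the infimum of those $L$ for which $\sigma$ is in the image \cite{qech}. It extends to degenerate forms, and $c=c_\sigma$ has the following properties:
\begin{description}
\item{(Comparison)} $e^{\min g}c(\lambda)\le c(e^g\lambda)\le e^{\max g}c(\lambda)$.
\item{(Spectrality)} $c(\lambda)$ is the action of an orbit set. The set of all such actions has measure zero \cite[Lem.\ 2.2]{irie}.
\end{description}

Fix nonzero homogeneous classes $\sigma_k$, $k\ge0$, in a torsion spin-c structure, with $U\sigma_{k+1}=\sigma_k$; see \cite[\S6.3]{H}. Write $c_k(\cdot)=c_{\sigma_k}(\cdot)$ and $c_k=c_k(\lambda)$. The sequence $c_k$ is nondecreasing, and
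\begin{equation}
\label{eqn:weyl}
c_k=\sqrt{2Vk}+O(k^{2/5}).
\end{equation}
The leading term is from \cite{vc}. The remainder is from \cite{cs} and is needed only in \S\ref{sec:thick}.

In \S\ref{sec:cone} we use instead the elementary spectral invariants of \cite{H}, which we denote by $e_k$. They depend only on the diffeomorphism type of the contact form, are positive and finite for $k\ge1$, satisfy Comparison and Spectrality, and obey the Weyl law $e_k^2/k\to2\vol$; see \cite[Thms.\ 1.14, 1.19]{H}.

\begin{lemma}[{\cite[\S3.2]{vc}}]
\label{lem:balls}
Let $g_-<g_+$ be smooth, and suppose that a finite disjoint union of balls $B^4(r_i)$ embeds symplectically in $M(g_-,g_+)$. Let $d_i\ge0$ be integers and put $l=\sum_id_i(d_i+1)/2$. Then
\[
c_{k+l}(e^{g_+}\lambda)\ge c_k(e^{g_-}\lambda)+\sum_id_ir_i.
\]
\end{lemma}

Here $dr$ is the ECH capacity of $B^4(r)$ with index $d(d+1)/2$. In \cite{vc} the inequality is read off from the cobordism map of the complement of the balls, which is computed in \cite[Lem.\ 3.2]{vc} for constant $g_\pm$. The map is the same for general $g_\pm$, because one reaches the constant case by composing with product cobordisms, and these induce the identity on $ECH(Y,\xi)$.

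\begin{lemma}
\label{lem:gap}
Suppose that $L\to\infty$ and $1\le l=o(L^2)$. Then
\[
\min\{c_{k+l}-c_k\mid c_{k+l}<L\}\le(1+o(1))\,lV/L.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. By \eqref{eqn:weyl}, the indices with $(1-\epsilon)L\le c_k<L$ form an interval with $(1+o(1))\epsilon(2-\epsilon)L^2/(2V)$ elements. Traverse it in steps of length $l$. The increments of $c_k$ sum to at most $\epsilon L$, so one of them is at most $(1+o(1))\frac{2}{2-\epsilon}\,lV/L$. Now let $\epsilon\to0$.
\end{proof}

\subsection{A cobordism between two forms}
\label{sec:cobordism}

Let $\lambda_+=e^f\lambda_-$ be contact forms for $\xi$, and put $a=1+2\max|f|$. Choose a nondecreasing function $\chi:\R\to[0,1]$ which is $0$ near $(-\infty,0]$ and $1$ near $[a,\infty)$, with $\chi'\le2/a$. Let $\lambda_s=e^{\chi(s)f}\lambda_-$, with Reeb vector field $R_s$. Since $1+\chi'f>0$, the form $e^s\lambda_s$ makes $[0,a]\times Y$ an exact symplectic cobordism from $e^a\lambda_+$ to $\lambda_-$. Its completion is $\R\times Y$.

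Choose a compatible complex structure $J_\xi$ on $\xi$, and a positive function $h$ which equals $1$ for $s\le0$ and $e^{-a}$ for $s\ge a$. Define
\begin{equation}
\label{eqn:J}
J\partial_s=h(s)R_s,\qquad J|_\xi=J_\xi.
\end{equation}
The splitting $\op{span}(\partial_s,R_s)\oplus\xi$ is symplectically orthogonal, so $J$ is compatible with the cobordism. If a Reeb orbit $\gamma$ misses $\supp f$, then $\R\times\gamma$ is $J$-holomorphic, and is a product cylinder in the sense of \cite{cc2}. Below, the actions of positive ends are measured with $\lambda_+$ rather than $e^a\lambda_+$.

\begin{lemma}[{\cite[Thm.\ 1.9]{cc2}}]
\label{lem:HT}
Suppose that $\lambda_\pm$ are nondegenerate and $J_\xi$ is generic. For each $L$ there is a chain map $\phi:ECC^L(\lambda_+)\to ECC^{e^aL}(\lambda_-)$, commuting on homology with the maps to $ECH(Y,\xi)$, such that:
\begin{description}
\item{(i)} If $\langle\phi\alpha,\beta\rangle\neq0$, then there is a broken $J$-holomorphic curve from $\alpha$ to $\beta$.
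\item{(ii)} If the only such broken curve is a union of covers of product cylinders, then $\langle\phi\alpha,\beta\rangle=1$.
\end{description}
\end{lemma}

A broken curve has one {\em middle level\/} in $(\R\times Y,J)$. Any other levels lie in the symplectizations of the two ends, and they strictly decrease the action.

\section{Nonnegative perturbations}
\label{sec:positive}

\begin{proposition}
\label{prop:positive}
Let $f\ge0$, and suppose that neither $\lambda$ nor $e^f\lambda$ has a Reeb orbit of action at most $L$ meeting $\supp f$. If $c_\sigma(\lambda)\le L$, then $c_\sigma(e^f\lambda)=c_\sigma(\lambda)$.
\end{proposition}

\begin{proof}
The hypothesis on orbits is open. So we may increase $L$ slightly to get $c_\sigma(\lambda)<L$. By openness and Comparison, we may then assume that $\lambda_-=\lambda$ and $\lambda_+=e^f\lambda$ are nondegenerate. The two forms agree near all of their orbits of action at most $L$. Hence $ECC^L(\lambda_+)$ and $ECC^L(\lambda_-)$ have the same generators, with the same actions.

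Let $u$ be a $J$-holomorphic curve from $\alpha$ to $\beta$, with $\A(\alpha)<L$. Stokes's theorem, applied to $\lambda_s$ in place of $e^s\lambda_s$, gives
\[
\A(\alpha)-\A(\beta)=\int u^*\left(\chi'f\,ds\wedge\lambda_s\right)+\int u^*d_Y\lambda_s.
\]
By \eqref{eqn:J} and $f\ge0$, both integrands are pointwise nonnegative. So $\A(\alpha)\ge\A(\beta)$.

If equality holds, then $u$ is everywhere tangent to $\op{span}(\partial_s,R_s)$. By exactness, each component of $u$ has a positive end, at a cover of some simple orbit $\gamma$ which misses $\supp f$. For large $s$ the slices of this end are Reeb orbits converging to that cover, so by nondegeneracy the end lies in $\R\times\gamma$. By unique continuation the component covers $\R\times\gamma$.

Lemma~\ref{lem:HT} now shows that, for each generator $\alpha$,
\[
\phi\alpha=\alpha+(\text{generators of smaller action}).
\]
Thus $\phi$ restricts to an isomorphism of complexes $ECC^{L'}(\lambda_+)\to ECC^{L'}(\lambda_-)$ for every $L'\le L$. The homologies of these complexes therefore have the same image in $ECH(Y,\xi)$, and the proposition follows.
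\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}.]
Let $f$ be as in Proposition~\ref{prop:positive}, and suppose that $c_{k+1}\le L$. Apply that proposition, and then Lemma~\ref{lem:balls} with one ball and $d=1$. For each $\epsilon>0$ we get
\[
c_{k+1}=c_{k+1}(e^f\lambda)\ge e^{-\epsilon}c_k+w(f).
\]
Hence
\begin{equation}
\label{eqn:EndGap}
\boxed{\op{End}^L(Y,\lambda)\le\inf\{c_{k+1}-c_k\mid c_{k+1}\le L\}.}
\end{equation}
Lemma~\ref{lem:gap} with $l=1$ completes the proof.
\end{proof}

\begin{remark}
By \cite[Rmk.\ 6.2]{H}, the upper bounds on $\op{Close}^L$ for star-shaped hypersurfaces and ellipsoids in \cite[Thms.\ 1.9, 1.10]{H} can be obtained from gaps in the ECH spectrum. By \eqref{eqn:EndGap} they hold for $\op{End}^L$ too. In particular $\op{End}^L=\op{Close}^L$ for irrational ellipsoids and large $L$.
\end{remark}

\section{Cohomology classes that are nonnegative on Reeb orbits}
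\label{sec:cone}

\subsection{The statement}

Let $\Gamma\subset Y$ be a finite union of simple Reeb orbits. Let $\check Y$ be the real blowup of $Y$ along $\Gamma$, in which each component of $\Gamma$ is replaced by the torus of normal directions. The vector field $R$ lifts smoothly to $\check Y$ and is tangent to the boundary.

Let $\eta$ be a closed $1$-form on $\check Y$, and let $\gamma$ be a simple Reeb orbit. Define $\mean{\eta,\gamma}$ to be the long time average of $\eta(R)$ along a lift of $\gamma$. If $\gamma\not\subset\Gamma$, this is $\A(\gamma)^{-1}\int_\gamma\eta$. If $\gamma\subset\Gamma$, choose oriented tubular coordinates $(t,r,\theta)$, with $t,\theta\in\R/\Z$ and $t$ increasing along $\gamma$. Let $\omega\in\R$ be the rotation number of the linearized flow in these coordinates. If $\eta$ is cohomologous to $m\,dt+p\,d\theta$ on the boundary torus, then
\begin{equation}
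\label{eqn:boundarymean}
\mean{\eta,\gamma}=(m+p\omega)/\A(\gamma).
\end{equation}
Both $\mean{\eta,\gamma}$ and $\int_{\check Y}\eta\wedge d\lambda$ depend only on the class of $\eta$, the latter because $d\lambda$ restricts to zero on $\partial\check Y$.

\begin{proposition}
\label{prop:cone}
If $\mean{\eta,\gamma}\ge0$ for every simple Reeb orbit $\gamma$, then $\int_{\check Y}\eta\wedge d\lambda\ge0$.
\end{proposition}

\subsection{First variation of spectral invariants}

\begin{lemma}
\label{lem:variation}
Let $\{\lambda_u\}_{u\in[0,v]}$ be a smooth path of contact forms on a closed three-manifold. Let $k\ge1$ and $\kappa\in\R$, and suppose that $e_k(\lambda_u)<L$ for all $u$. Assume that $\int_\gamma\dot\lambda_u\ge\kappa\int_\gamma\lambda_u$ for every $u$ and every Reeb orbit $\gamma$ of $\lambda_u$ of action at most $L$. Then $e_k(\lambda_v)\ge \exp(\kappa v)\,e_k(\lambda_0)$.
\end{lemma}

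\begin{proof}
Any Lie derivative of a contact form integrates to zero over its Reeb orbits. So by Gray stability we may assume that $\lambda_u=e^{g_u}\lambda_0$. By Comparison, $\log e_k(\lambda_u)$ is Lipschitz. It suffices to show that its lower right derivative is at least $\kappa-\delta$, for each $\delta>0$ and at each $u$. For ease of notation take $u=0$.

Put $g=\dot g_0$, let $\varphi^t$ be the Reeb flow of $\lambda_0$, and define
\[
\bar g=\frac1S\int_0^Sg\circ\varphi^t\,dt,\qquad F=\frac1S\int_0^S(S-t)\,g\circ\varphi^t\,dt.
\]
Then $\bar g=g+R(F)$. Periods on $P_L(\lambda_0)$ are bounded, so for large $S$ we have $\bar g>\kappa-\delta$ on $P_L(\lambda_0)$. We can therefore write $\bar g=g'+g''$, where $g'\ge\kappa-\delta$ everywhere and $\supp g''$ misses $P_L(\lambda_0)$.

For small $u$, no Reeb orbit of $e^{ug''}\lambda_0$ of action at most $L$ meets $\supp g''$. By Spectrality, the continuous function $e_k(e^{ug''}\lambda_0)$ then takes values in a null set, so it is constant for small $u$. The pullback of $\lambda_u$ by the time $u$ flow of the contact Hamiltonian $F$ is $e^{u\bar g+O(u^2)}\lambda_0$. By Comparison,
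\[
\log e_k(\lambda_u)\ge u(\kappa-\delta)-O(u^2)+\log e_k(\lambda_0).\qedhere
\]
\end{proof}

\subsection{Filling the boundary tori}

\begin{proof}[Proof of Proposition~\ref{prop:cone}.]
We will close up $\check Y$ in such a way that adding a multiple of $\eta$ to the contact form does not change the unparametrized Reeb flow. Fix a small $\epsilon>0$. The constants in $O(\epsilon)$, and the constant $C$, are independent of $\epsilon$.

{\em Step 1. Coordinates.\/} Let $\gamma\subset\Gamma$ have action $T$. The neighborhood theorem for transverse knots gives coordinates in which $\lambda=F\cdot(dt+\pi r^2d\theta)$, and $F=T+O(r^2)$ because $\gamma$ is a Reeb orbit.

On the boundary torus, let $\Theta_x(t,\theta)$ be the lifted $\theta$ coordinate of the trajectory through $(t,\theta)$ after $t$ has increased by $x$. Put $\vartheta=\frac1S\int_0^S\Theta_x\,dx$. Then $\partial_\theta\vartheta>0$ and $\vartheta-\theta$ is periodic, so $(t,\vartheta)$ are coordinates on the torus. Along the flow, $d\vartheta/dt=(\Theta_S-\theta)/S$, which is within $\epsilon$ of $\omega$ if $S$ is large.

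Let $\rho=\pi r^2F\,(\partial_\theta\vartheta)^{-1}$. Then $(t,\sqrt\rho,\vartheta)$ are smooth coordinates near the torus, and
\[
\lambda=H\,dt+\rho\,d\vartheta,\qquad H=T-\omega\rho+\rho\,q(t,\vartheta)+\rho^{3/2}G(t,\sqrt\rho,\vartheta),
\]
with $q$ and $G$ smooth. Any form $H\,dt+\rho\,d\vartheta$ is contact where $H-\rho H_\rho>0$, with Reeb vector field
\begin{equation}
\label{eqn:reeb}
(H-\rho H_\rho)^{-1}\left(\partial_t-H_\rho\,\partial_\vartheta+H_\vartheta\,\partial_\rho\right).
\end{equation}
Evaluating at $\rho=0$ shows that $|q|\le\epsilon$. After adding an exact form, we may assume that $\eta=m\,dt+p\,d\vartheta$ near the torus.

{\em Step 2. Filling.\/} Choose an integer $N$ so large that $\rho_0=T/(N-\omega)$ lies in $(0,\epsilon)$. Extend $\lambda$ over $-\rho_0\le\rho\le0$ by
\[
H=T-\omega\rho+\zeta(\rho/\rho_0)\,\rho\,q,
\]
where $\zeta$ is a fixed cutoff equal to $1$ near $0$ and to $0$ on $[-1,-1/2]$. Extend $\eta$ by
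\[
m\,dt+p\,d\vartheta+\beta(\rho)(d\vartheta-\omega\,dt),
\]
where $\beta=0$ for $\rho\ge-\rho_0/2$, and $\beta=-(m+pN)/(N-\omega)$ near $-\rho_0$.

Put $\psi=\vartheta-Nt$. Near $\rho=-\rho_0$ the extension of $\lambda$ is $(N-\omega)(\rho+\rho_0)\,dt+\rho\,d\psi$, and the extension of $\eta$ is a constant multiple of $d\psi$. Collapse the circles $\psi=\text{const}$ at $\rho=-\rho_0$, treating $(\sqrt{\rho+\rho_0},t)$ as polar coordinates. Both forms are smooth along the resulting circle, and the first is contact there.

Doing this at each component of $\Gamma$ yields a closed manifold $\hat Y$, in which $\rho$ is a smooth coordinate across $\rho=0$. It carries a smooth form $\hat\eta$ and a contact form $\hat\lambda$ of class $C^1$, with Reeb vector field $\hat R$. On the added solid tori, $H_\rho=-\omega+O(\epsilon)$ and $H-\rho H_\rho=T+O(\epsilon)$. Also $d\vartheta-\omega\,dt$ annihilates $\hat R$ on the support of $\beta$. Hence
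\begin{equation}
\label{eqn:inner}
d\hat\eta=\beta'(\rho)\,d\hat\lambda,\qquad \hat\eta(\hat R)=\mean{\eta,\gamma}+O(\epsilon)\quad\text{on the solid torus added at $\gamma$}.
\end{equation}
Elsewhere $d\hat\eta=0$. The added solid tori have volume $O(\epsilon)$.

{\em Step 3. Smoothing.\/} Define $\lambda_j$ by multiplying $G$ by $\zeta_1(j\rho)$, where $\zeta_1=0$ near $0$ and $\zeta_1=1$ on $[1,\infty)$. The forms $\lambda_j$ are smooth and converge to $\hat\lambda$ in $C^1$. We claim that for each $L$, if $j$ is large enough, then
\begin{equation}
\label{eqn:almostpositive}
\int_{\gamma'}\hat\eta\ge-C\epsilon\int_{\gamma'}\lambda_j
\end{equation}
for every Reeb orbit $\gamma'$ of $\lambda_j$ of action at most $2L$.

If $\gamma'$ misses the regions $\rho\le1/j$, it is a Reeb orbit of $\lambda$, and $\int_{\gamma'}\hat\eta\ge0$ by hypothesis. Otherwise we use \eqref{eqn:reeb}, which gives $|\dot\rho|\le C'|\rho|$ near $\rho=0$, with $C'$ independent of $j$. So $\gamma'$ stays in the region $\rho\le e^{2C'L}/j$. There \eqref{eqn:almostpositive} follows from \eqref{eqn:inner}, the hypothesis $\mean{\eta,\gamma}\ge0$, and the $C^1$ convergence.

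{\em Step 4. The Weyl law.\/} Let $v>0$ be small enough that $1+u\hat\eta(\hat R)>1/2$ and $1+u\beta'>0$ for all $u\in[0,v]$. For large $j$, the forms $\lambda_j+u\hat\eta$ are contact, and by \eqref{eqn:inner} their Reeb vector fields are positive multiples of that of $\lambda_j$.

For $j'\ge j$, consider the straight path from $\lambda_j+u\hat\eta$ to $\lambda_{j'}+u\hat\eta$. It consists of contact forms with uniformly bounded Reeb vector fields, and its velocity is $C^0$-small. Applying Lemma~\ref{lem:variation} in both directions gives
\begin{equation}
\label{eqn:cauchy}
\left|\log e_k(\lambda_j+u\hat\eta)-\log e_k(\lambda_{j'}+u\hat\eta)\right|\le\delta_j,
\end{equation}
where $\delta_j\to0$ does not depend on $j'$, $u$ or $k$.

Fix $k$. By \eqref{eqn:cauchy} there is an $L$ exceeding all of the numbers $e_k(\lambda_j+u\hat\eta)$. By \eqref{eqn:almostpositive} and Lemma~\ref{lem:variation}, we have $e_k(\lambda_{j'}+v\hat\eta)\ge \exp(-2C\epsilon v)\,e_k(\lambda_{j'})$ for large $j'$. Using \eqref{eqn:cauchy} again,
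\[
e_k(\lambda_j+v\hat\eta)\ge \exp(-2C\epsilon v-2\delta_j)\,e_k(\lambda_j),
\]
and now $j$ is independent of $k$. Let $k\to\infty$ and then $j\to\infty$. The Weyl law gives
\[
\vol(\hat Y,\hat\lambda+v\hat\eta)\ge \exp(-4C\epsilon v)\vol(\hat Y,\hat\lambda).
\]
Differentiating at $v=0$, we obtain $\int_{\hat Y}\hat\eta\wedge d\hat\lambda\ge-2C\epsilon\vol(\hat Y,\hat\lambda)$. By \eqref{eqn:inner}, the solid tori contribute $O(\epsilon)$ to the left side. Thus $\int_{\check Y}\eta\wedge d\lambda\ge-O(\epsilon)$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Comparison of spectra without a sign condition}
\label{sec:signed}

\begin{proposition}
\label{prop:signed}
Let $f\not\equiv0$ be aperiodic, let $L<\Per(f)$, and put $a=1+2\max|f|$. If $c_\sigma(\lambda)<e^{-a}L$, then $c_\sigma(e^f\lambda)=c_\sigma(\lambda)$.
\end{proposition}

When $f$ changes sign, Stokes's theorem no longer shows that the curves of Lemma~\ref{lem:HT} decrease the action. But they still intersect the cylinders over all Reeb orbits of $\lambda$ nonnegatively, and Proposition~\ref{prop:cone} turns this into an action inequality. The following lemma will control their homology classes when $\lambda$ is degenerate.

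\begin{lemma}
\label{lem:loop}
Suppose that $P=P_L(\lambda)$ is not all of $Y$. Then for every Reeb orbit $\gamma$, some loop in $Y\setminus P$ represents a positive multiple of $[\gamma]\in H_1(Y;\R)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is simple and lies in $P$. An orbit in $P$ passing close enough to $\gamma$ stays in a tubular neighborhood of $\gamma$. So the ray spanned by the class of the orbit through a point is a locally constant function on $P$. Following a path from $\gamma$ toward $Y\setminus P$ until it first meets the frontier of $P$, we reduce to the case in which $\gamma$ passes through a frontier point.

Take a transverse disk $D$ with this point as origin, and put $F=P\cap D$. Periods in $P$ are bounded, so some iterate $\Phi$ of the local return map fixes all points of $F$ near $0$. Choose $x\notin F$ close to $0$. It suffices to join $\Phi(x)$ to $x$ in $D\setminus F$.

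If $1$ is not an eigenvalue of $d\Phi(0)$, then $0$ is isolated in $F$, and this is clear. Otherwise $d\Phi(0)$ is unipotent, since it has determinant one. In a suitable Euclidean norm, $\Phi-\op{id}$ is then $\frac12$-Lipschitz near $0$. So $|\Phi(x)-x|\le\frac12\op{dist}(x,F)$, and the segment from $x$ to $\Phi(x)$ misses $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signed}.]
Let $\lambda_+,\lambda_-$ be the forms $\lambda,e^f\lambda$ in either order, and suppose that $c_\sigma(\lambda_+)<e^{-a}L$. We will show that $c_\sigma(\lambda_-)\le c_\sigma(\lambda_+)$. Using the two orders in turn then proves the proposition. Note that $P=P_L(\lambda)$ equals $P_L(e^f\lambda)$ and misses $\supp f$.

{\em Step 1. The curves.\/} Choose a finite or infinite sequence $\gamma_1,\gamma_2,\ldots$ of simple Reeb orbits of $\lambda$ such that, for each integer $T$, the union of those of action at most $T$ is dense in $P_T(\lambda)$. They all miss $\supp f$.

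Choose $g_n\to0$ in $C^\infty$, with $g_n$ and $dg_n$ vanishing along $\gamma_1,\ldots,\gamma_n$, such that both forms $\lambda^n_\pm=e^{g_n}\lambda_\pm$ are nondegenerate. (First perturb the Hessians along these orbits to make all their iterates nondegenerate, and then perturb generically with the $2$-jets along them fixed.) Let $J_n$ be given by \eqref{eqn:J} for $\lambda^n_\pm$, using a convergent sequence of generic complex structures on $\xi$. Then $\R\times\gamma_i$ is $J_n$-holomorphic for $i\le n$.

Represent $\sigma$ by a cycle whose generators have action at most $c_\sigma(\lambda_+^n)$. Its image under the map of Lemma~\ref{lem:HT} represents $\sigma$, so it contains a generator of action at least $c_\sigma(\lambda^n_-)$. The middle level of a corresponding broken curve is a $J_n$-holomorphic curve $u_n$ from $\alpha_n$ to $\beta_n$, where
\begin{equation}
\label{eqn:ends}
\A(\alpha_n)\le c_\sigma(\lambda_+^n),\qquad \A(\beta_n)\ge c_\sigma(\lambda^n_-).
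\end{equation}
Exactness gives $\A(\beta_n)\le e^a\A(\alpha_n)<L$ for large $n$.

Pass to a subsequence so that the numbers of positive and negative ends are constant, and the asymptotic orbit of each end converges. The limits are Reeb orbits of $\lambda$ in $P$, and they form orbit sets $\alpha$ and $\beta$. By \eqref{eqn:ends} it is enough to prove that
\begin{equation}
\label{eqn:goal}
\A(\alpha)\ge\A(\beta).
\end{equation}

Let $\Gamma$ be the union of the orbits in $\alpha$ and $\beta$, and let $\check Y$ be the blowup along $\Gamma$. Project $u_n$ to $Y$, and join each asymptotic orbit to its limit by the radial homotopy in a tubular neighborhood. This gives a $2$-chain $S_n$ with boundary $\alpha-\beta$. Let $\eta_n$ be a closed $1$-form representing its class in $H_2(Y,\Gamma)\simeq H^1(\check Y)$, so that $\eta_n$ measures intersection number with $S_n$. Then
\begin{equation}
\label{eqn:area}
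\int_{\check Y}\eta_n\wedge d\lambda=\int_{S_n}d\lambda=\A(\alpha)-\A(\beta).
\end{equation}

{\em Step 2. For each $i$, we have $\liminf_n\mean{\eta_n,\gamma_i}\ge0$.\/} Suppose first that $\gamma_i\not\subset\Gamma$. For large $n$ the radial homotopies miss $\gamma_i$. So $\int_{\gamma_i}\eta_n$ is the intersection number of $u_n$ with $\R\times\gamma_i$, which is nonnegative.

Now suppose that $\gamma_i\subset\Gamma$. Fix tubular coordinates, and let $\omega$ be the rotation number of $\gamma_i$. Its rotation number $\omega_n$ for $\lambda^n_\pm$ tends to $\omega$. Components of $u_n$ covering $\R\times\gamma_i$ do not affect the class of $\eta_n$, so we ignore them. For each remaining end $e$ whose orbit converges to an $m_e$-fold cover of $\gamma_i$, let $w_e$ be the winding number of the end around $\gamma_i$. Let $s_e=\pm1$ be the sign of the end. We claim that
\begin{equation}
\label{eqn:winding}
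s_e(m_e\omega-w_e)\ge-o(1).
\end{equation}
If the end is asymptotic to a cover of $\gamma_i$ itself, this follows from the winding bounds of \cite{hwz}; see also \cite[\S5.1]{bn}. They say that $w_e\le m_e\omega_n$ at a positive end and $w_e\ge m_e\omega_n$ at a negative end. Otherwise the asymptotic orbits lift to $\check Y$. Since the Reeb vector fields converge in $C^\infty$ and are all tangent to $\gamma_i$, the lifts subconverge to a periodic orbit in the boundary torus. Hence $w_e=m_e\omega$ for large $n$.

Let $I\ge0$ be the number of intersections of $u_n$ with $\R\times\gamma_i$, counted with multiplicity. Deleting a small disk around a positive intersection creates a negatively oriented meridian. So on the torus over $\gamma_i$, the boundary of $S_n$ is homologous to $\sum s_em_e$ longitudes plus $\sum s_ew_e-I$ meridians. Dually, $\eta_n$ is cohomologous there to $(I-\sum s_ew_e)\,dt+(\sum s_em_e)\,d\theta$. By \eqref{eqn:boundarymean} and \eqref{eqn:winding},
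\[
\A(\gamma_i)\mean{\eta_n,\gamma_i}=I+\sum_es_e(m_e\omega-w_e)\ge-o(1).
\]

{\em Step 3. If $\Omega$ is a $2$-form on $Y$ whose support $Q$ misses $P$, then $\int_{S_n}\Omega$ is bounded.\/} For large $n$ this integral equals $\int u_n^*\Omega$. By Stokes's theorem, each slice of $u_n$ at a regular height $s\ge a$ or $s\le0$ has action less than $L$. The integral of $d\lambda_\pm^n$ over the part of $u_n$ in either of these two regions is also less than $L$. The symplectic area of the part in $[0,a]\times Y$ is bounded too. So the area of $u_n$ in $[s-1,s+1]\times Y$, for a product metric, is bounded independently of $n$ and $s$.

We claim that there is $\hbar>0$ with the following property. If $n$ is large, $[s-1,s+1]$ misses $[0,a]$, and $u_n$ meets $\{s\}\times Q$, then the integral of $d\lambda^n_\pm$ over the part of $u_n$ in $[s-1,s+1]\times Y$ is at least $\hbar$.

If not, translate a sequence of counterexamples to $s=0$, and apply Gromov compactness for currents \cite[Prop.\ 3.3]{taubes}, which requires only an area bound. The limit is a proper holomorphic current in $(-1,1)\times Y$ which meets $\{0\}\times Q$, and on which $d\lambda_\pm$ vanishes. It is therefore a union of cylinders over Reeb orbits of $\lambda_\pm$, of total action at most $L$. This contradicts $Q\cap P=\emptyset$.

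By the claim, $u_n$ meets $\R\times Q$ only within a bounded number of slabs $[j,j+1]\times Y$ with $j\in\Z$. The area bound now finishes this step.

{\em Step 4. Conclusion.\/} The chains $S_n-S_1$ are cycles, and for every simple Reeb orbit $\gamma$, including those in $\Gamma$,
\[
\A(\gamma)\mean{\eta_n-\eta_1,\gamma}=\gamma\cdot(S_n-S_1).
\]
These integers are bounded for each $\gamma$, by Step 3 applied to a Thom form of the loop given by Lemma~\ref{lem:loop}. Finitely many orbits span the subspace of $H_1(Y;\R)$ generated by all Reeb orbits. So we can pass to a subsequence along which $\mean{\eta_n,\gamma}$ is independent of $n$ for every $\gamma$. Let $\eta$ be one of its terms. By Step 2, $\mean{\eta,\gamma_i}\ge0$ for all $i$.

Any other simple orbit $\gamma$ has a cover which is a limit of orbits $\gamma_i\not\subset\Gamma$ of bounded action. Their lifts to $\check Y$ subconverge to a periodic lift of $\gamma$, and $\eta(R)$ is continuous on $\check Y$. Thus $\mean{\eta,\gamma}\ge0$. Proposition~\ref{prop:cone} and \eqref{eqn:area} now give \eqref{eqn:goal}.
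\end{proof}

\section{Packing estimates}
\label{sec:packing}

Suppose that $f$ is aperiodic and $\Per(f)>e^aL$, where $a=1+2\max|f|$. Let $b>\max|f|$, and suppose that disjoint balls $B^4(r_i)$ embed in one of the two regions
\begin{equation}
\label{eqn:regions}
M(-b,f),\qquad M(f-b,0).
\end{equation}
In either case, Lemma~\ref{lem:balls} and Proposition~\ref{prop:signed} give
\begin{equation}
\label{eqn:key}
c_{k+l}<L\quad\Longrightarrow\quad c_{k+l}\ge e^{-b}c_k+\sum_id_ir_i,\qquad\text{where }\; l=\sum_i\frac{d_i(d_i+1)}2.
\end{equation}
This involves only the spectrum of $\lambda$. For large $L$ it conflicts with the Weyl law if the region has more volume than $M(-b,0)$.

Write $D(r)\times D(A)$ for the product of open disks of areas $r$ and $A$. It contains $2\floor{A/r}$ disjoint copies of $B^4(r)$, by cutting its moment rectangle into triangles \cite{traynor}.

\subsection{The bound in terms of volume}
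\label{sec:thick}

\begin{proof}[Proof of Theorem~\ref{thm:volume}.]
Implied constants depend only on $(Y,\lambda)$ and $C_0$. Suppose that $\Per(f)>e^aL$. We must show that $\Delta=O(L^{-1/5})$, and since $\Delta$ is bounded we may assume that $L$ is large.

Take $b=C_0+1$. Twice the volume of $M(g_-,g_+)$ is $\int_Y(e^{2g_+}-e^{2g_-})\lambda\wedge d\lambda$. So for one of the regions \eqref{eqn:regions}, twice the volume is at least $(1-e^{-2b})V+e^{-2b}|\Delta|$.

Fix a smooth triangulation of $[-2b,b]\times Y$ in which each simplex lies in a Darboux chart. In each four-dimensional simplex, take the cubes of a grid of side $\sqrt r$ which lie in both the simplex and our region. The boundary of the region consists of uniformly Lipschitz graphs, so the cubes omit volume $O(\sqrt r)$. Each open cube is symplectomorphic to $D(r)\times D(r)$, and so is filled by two balls $B^4(r)$. We obtain $N$ such balls, where the bounded quantity $V'=Nr^2+e^{-2b}V$ satisfies
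\begin{equation}
\label{eqn:Vprime}
V'\ge V+e^{-2b}|\Delta|-O(\sqrt r).
\end{equation}

For a large integer $d$, take $r=d^{-2}$ and all $d_i=d$. Put $m=d^3$ and $k=\floor{m^2e^{-2b}V/2}$. Then $\sum d_ir_i=mNr^2$ and $k+l=\frac12m^2(V'+O(1/d))$. By \eqref{eqn:weyl},
\[
c_{k+l}=m\sqrt{VV'}+O(m^{4/5}),\qquad e^{-b}c_k+\sum_id_ir_i=mV'+O(m^{4/5}).
\]
Choose $d$ so that $m$ is comparable to $L$ and $c_{k+l}<L$. Then \eqref{eqn:key} gives $V'\le V+O(L^{-1/5})$. Since $\sqrt r=O(L^{-1/3})$, the result follows from \eqref{eqn:Vprime}.
\end{proof}

\subsection{Small perturbations}
\label{sec:thin}

A {\em flow box\/} is an embedding $[0,\ell]\times D\to Y$ obtained by flowing a closed transverse disk $D$ for time $\ell$. Areas in $D$ are measured by $d\lambda$.

\begin{lemma}
\label{lem:polydisk}
Given a flow box and $A<\op{area}(D)$, there is $s_0>0$ with the following property. Let $g_-<g_+$ be continuous functions from $[0,\ell]$ to $[-s_0,s_0]$. Then the region $g_-(t)<s<g_+(t)$ over the box contains a symplectic copy of $D(r)\times D(A)$, where $r=\int_0^\ell(e^{g_+}-e^{g_-})\,dt$.
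\end{lemma}

\begin{proof}
On the box, $\lambda=dt+\mu$, where $\mu=\lambda|_D$. Let $\psi^s$ be the Liouville flow of $\mu$. The map $(s,t,z)\mapsto(e^s,t,\psi^s(z))$ pulls $p\,dt+\mu$ back to $e^s\lambda$. Fix a closed disk $D'\subset\op{int}D$ of area $A$, and choose $s_0$ so that $\psi^{-s}(D')\subset\op{int}D$ for $|s|\le s_0$. The image of our region then contains the product of $D'$ with the planar region $e^{g_-(t)}<p<e^{g_+(t)}$, $0<t<\ell$. The latter is an open disk of area $r$.
\end{proof}

\begin{lemma}
\label{lem:boxes}
For each $\epsilon>0$ there are finitely many disjoint flow boxes, whose slices $\{t\}\times D$ have diameter less than $\epsilon$, and whose complement has volume less than $\epsilon$. If the union of the Reeb orbits has measure zero, then the total area of the disks can also be made less than $\epsilon$.
\end{lemma}

\begin{proof}
Take a finite disjoint union $\Sigma$ of transverse disks which meets every trajectory within a bounded time. The first return map preserves area, and the return time is bounded away from $0$ and $\infty$. In the general case, put $B=\Sigma$ and $n=1$. In the measure zero case the return map is almost everywhere aperiodic. Then for any $n$, Rokhlin's lemma gives a measurable $B\subset\Sigma$ whose first $n$ iterates are disjoint and cover as much of $\Sigma$ as we like.

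In both cases, let $T(z)$ be the $n$th return time. The trajectory segments $[0,T(z))$ starting at the points $z\in B$ are disjoint and embedded, and they fill nearly all of the volume. So we can choose finitely many disjoint compact sets $B_i\subset B\cap\op{int}\Sigma$, and numbers $\ell_i$ slightly less than $\inf_{B_i}T$, such that $\coprod[0,\ell_i]\times B_i$ still fills nearly all of the volume.

The flow map is injective on this compact set and is a local diffeomorphism, so it is injective on a neighborhood. By the Vitali covering theorem, nearly all of each $B_i$ is covered by finitely many disjoint, arbitrarily small disks. These give the boxes. Their total area is at most $V/\min\ell_i$, which is small when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}.]
(a), (b). Put $I=\int_Yf\,\lambda\wedge d\lambda$ and fix $C>\max|f|$. We apply \eqref{eqn:key} to $\tau f$ with $b=\tau C$, using the first region in \eqref{eqn:regions} if $I>0$ and the second if $I<0$. The thickness of this region is $\tau(C\pm f)$, and $\int_Y(C\pm f)\lambda\wedge d\lambda=CV+|I|$.

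Take boxes as in Lemma~\ref{lem:boxes}. Let $A_j$ be slightly less than the area of the $j$th disk, and let $b_j$ be slightly less than $\int_0^{\ell_j}\min_z(C\pm f)\,dt$. We can arrange that
\begin{equation}
\label{eqn:filling}
\sum_jA_jb_j\ge CV+|I|/2.
\end{equation}
In case (b) we can also make $A=\sum A_j$ as small as we like. By Lemma~\ref{lem:polydisk}, for small $\tau$ the region contains disjoint copies of the polydisks $D(\tau b_j)\times D(A_j)$. The $j$th of these contains $2\floor{A_j/(\tau b_j)}$ balls $B^4(\tau b_j)$.

Suppose that $\Per(\tau f)>e^2\kappa/\tau$ along a sequence $\tau\searrow0$, for some $\kappa>0$. Then \eqref{eqn:key} holds with $L=\kappa/\tau$. Put $x_j=\kappa b_j/V$, and use the integer $d_j=\floor{x_j}$ for each ball in the $j$th polydisk. Since $(1-e^{-\tau C})L\le\kappa C$, we get
\[
c_{k+l}<L\quad\Longrightarrow\quad c_{k+l}-c_k\ge2\sum_jA_jd_j-\kappa C-o(1).
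\]
On the other hand,
\[
\frac{lV}{L}\le\sum_j\frac{A_jd_j(d_j+1)}{x_j}\le\sum_jA_j(d_j+1).
\]
In particular $l=O(L)$. So Lemma~\ref{lem:gap}, whose conclusion is trivial if $l=0$, gives $\sum A_j(d_j-1)\le\kappa C$. As $d_j>x_j-1$, this and \eqref{eqn:filling} imply $\kappa|I|/(2V)\le2A$. Therefore
\[
\limsup_{\tau\searrow0}\tau\Per(\tau f)\le4e^2AV/|I|,
\]
which proves (a) and (b).

(c). By Poincar\'e recurrence there is a recurrent point at which $f>0$. Its trajectory is not periodic, and the integral of $f$ along its forward trajectory is infinite. So for any $N$ there is a flow box with $\int_0^\ell\min_zf\,dt\ge N$. Apply Lemma~\ref{lem:polydisk} with $g_-=-\epsilon$ and $g_+=\tau\min_zf$. This shows that $w(\tau f)\ge N\tau$ for small $\tau$. (The layer $-\epsilon<s<0$ joins the many passages of the box through $\supp f$ into one region. This is the reason for using the outer width.)

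Put $L=2V/(N\tau)$. By Theorem~\ref{thm:end}, $\op{End}^L(Y,\lambda)<N\tau$ for small $\tau$. Since $f$ is aperiodic, it follows that $\Per(\tau f)\le2V/(N\tau)$. As $N$ was arbitrary, (c) follows.
\end{proof}

\section{Irrational ellipsoids}
\label{sec:ellipsoids}

Let $a>1$ be irrational, with continued fraction convergents $p_j/q_j$. The boundary of the ellipsoid $E(a,1)$ has volume $a$ and exactly two simple Reeb orbits. On their complement,
\[
\lambda=ax\,d\theta_1+(1-x)\,d\theta_2,\qquad x\in(0,1),\quad\theta_1,\theta_2\in\R/\Z.
\]

We first check that the constant in Theorem~\ref{thm:end} is sharp. By \cite[Thm.\ 1.10]{H}, in the form given in \cite[Thm.\ 1.24]{survey}, for $L\ge a$ the number $\op{Close}^L$ equals $|am-n|$ for some nonzero integer pair with $0\le m\le L/a$. If $L<aq_{j+1}$, the best approximation property of convergents gives
\[
\op{End}^L\ge\op{Close}^L\ge|aq_j-p_j|>\frac1{q_j+q_{j+1}}.
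\]
So equality holds in Theorem~\ref{thm:end} whenever $q_{j+1}/q_j$ is unbounded, which is the case for almost every $a$.

\begin{proof}[Proof of Proposition~\ref{prop:optimal}.]
Take $a\in(1,2)$, and fix a nonzero function $f=f(x)\ge0$ with compact support in $(0,1)$. It is aperiodic. The Reeb vector field of $e^{\tau f}\lambda$ is a positive multiple of
\[
\left(1-\tau(1-x)f'\right)\partial_{\theta_1}+a\left(1+\tau xf'\right)\partial_{\theta_2}.
\]
So for small $\tau$, a Reeb orbit meeting $\supp f$ has a homology class $(m,n)$ in its torus with $n>m>0$ and $|n/m-a|\le C\tau$, where $C$ depends only on $f$. Its action is at least $m$.

Put $\tau_j=|a-p_j/q_j|/(2C)$. For $\tau=\tau_j$, the fraction $n/m$ differs from $p_j/q_j$ and lies within $3C\tau_j$ of it. Hence $1/(mq_j)\le3C\tau_j$, and
\[
\Per(\tau_jf)\ge\frac1{3Cq_j\tau_j}.
\]
We have $\tau_j<1/(2Cq_jq_{j+1})$. So by choosing the partial quotients of $a$ inductively to be large enough, we can ensure that $\epsilon(\tau_j)\le1/(3Cq_j)$ for all $j$.
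\end{proof}

\begin{thebibliography}{99}

\bibitem{bhs} D. Bechara Senior, U. Hryniewicz and P. Salom\~ao, {\em On the relation between action and linking\/}, arXiv:2006.06266.

\bibitem{cdpt} J. Chaidez, I. Datta, R. Prasad and S. Tanny, {\em Contact homology and higher dimensional closing lemmas\/}, arXiv:2206.04738.

\bibitem{ct} J. Chaidez and S. Tanny, {\em Elementary SFT spectral gaps and the strong closing property\/}, arXiv:2312.17211.

\bibitem{vc} D. Cristofaro-Gardiner, M. Hutchings and V. Ramos, {\em The asymptotics of ECH capacities\/}, Invent. Math. {\bf 199} (2015), 187--214.

\bibitem{cpz} D. Cristofaro-Gardiner, R. Prasad and B. Zhang, {\em Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms\/}, arXiv:2110.02925.

\bibitem{cs} D. Cristofaro-Gardiner and N. Savale, {\em Sub-leading asymptotics of ECH capacities\/}, Selecta Math. {\bf 26} (2020), arXiv:1811.00485.

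\bibitem{edtmair} O. Edtmair, {\em Packing stability and the subleading asymptotics of symplectic Weyl laws\/}, arXiv:2509.15390.

\bibitem{eh} O. Edtmair and M. Hutchings, {\em PFH spectral invariants and $C^\infty$ closing lemmas\/}, arXiv:2110.02463.

\bibitem{hwz} H. Hofer, K. Wysocki and E. Zehnder, {\em Properties of pseudo-holomorphic curves in symplectisations II\/}, Geom. Funct. Anal. {\bf 5} (1995), 270--328.

\bibitem{qech} M. Hutchings, {\em Quantitative embedded contact homology\/}, J. Differential Geom. {\bf 88} (2011), 231--266.

\bibitem{bn} M. Hutchings, {\em Lecture notes on embedded contact homology\/}, in Contact and symplectic topology, Bolyai Soc. Math. Stud. {\bf 26} (2014), 389--484.

\bibitem{calabi} M. Hutchings, {\em Mean action and the Calabi invariant\/}, J. Mod. Dyn. {\bf 10} (2016), 511--539.

\bibitem{ruelle} M. Hutchings, {\em ECH capacities and the Ruelle invariant\/}, arXiv:1910.08260.

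\bibitem{H} M. Hutchings, {\em Elementary spectral invariants and quantitative closing lemmas for contact three-manifolds\/}, arXiv:2208.01767.

\bibitem{freq} M. Hutchings, {\em Reeb orbits frequently intersecting a symplectic surface\/}, arXiv:2504.19332.

\bibitem{survey} M. Hutchings, {\em Elementary spectral invariants and three-dimensional Reeb dynamics\/}, arXiv:2605.12958.

\bibitem{cc1} M. Hutchings and C. H. Taubes, {\em Proof of the Arnold chord conjecture in three dimensions I\/}, Math. Res. Lett. {\bf 18} (2011), 295--313.

\bibitem{cc2} M. Hutchings and C. H. Taubes, {\em Proof of the Arnold chord conjecture in three dimensions II\/}, Geom. Topol. {\bf 17} (2013), 2601--2688.

\bibitem{irie} K. Irie, {\em Dense existence of periodic Reeb orbits and ECH spectral invariants\/}, J. Mod. Dyn. {\bf 9} (2015), 357--363.

\bibitem{iriesurvey} K. Irie, {\em Strong closing lemmas in Hamiltonian dynamics\/}, arXiv:2512.05523.

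\bibitem{stall} T. Stalljohann, {\em Periodic orbits for perturbations of Zoll contact forms\/}, arXiv:2608.17578.

\bibitem{taubes} C. H. Taubes, {\em The structure of pseudo-holomorphic subvarieties for a degenerate almost complex structure and symplectic form on $S^1\times B^3$\/}, Geom. Topol. {\bf 2} (1998), 221--332.

\bibitem{traynor} L. Traynor, {\em Symplectic packing constructions\/}, J. Differential Geom. {\bf 42} (1995), 411--429.

\bibitem{toi} {\em Two or infinitely many simple Reeb orbits in dimension three\/}, preprint, arXiv:2612.27808.

\end{thebibliography}

\end{document}
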